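\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\swapnumbers
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[A non-Runge Fatou-Bieberbach domain]
{An elementary construction of a non-Runge Fatou-Bieberbach domain}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wold showed in 2007 that a Fatou-Bieberbach domain can be Runge in
$\C^*\times\C$ without being Runge in $\C^2$. We give a short,
self-contained proof. It uses explicit automorphisms and the maximum
principle on an annulus, and it needs neither Stolzenberg's example nor
Anders\'en-Lempert theory.
\end{abstract}

\maketitle

\section{Introduction}

Rosay and Rudin \cite{RR} asked whether every Fatou-Bieberbach domain is
Runge. The purpose of this note is to give an elementary proof of Wold's
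answer \cite{Wo}:

\begin{theorem}\label{main}
Some Fatou-Bieberbach domain $\Omega\subset\C^*\times\C$ is Runge in
$\C^*\times\C$ and fails to be Runge in $\C^2$.
\end{theorem}

Here a domain $\Omega\subsetneq\C^2$ is called Fatou-Bieberbach if it is
biholomorphic to $\C^2$. It is Runge in a larger domain $X$ if every
function in $\mathcal O(\Omega)$ is a locally uniform limit of functions
in $\mathcal O(X)$. For $X=\C^2$ the approximating functions may be taken
to be polynomials.

Our example is given by a formula. Let $D\subset\C^*\times\C$ be any
Fatou-Bieberbach domain which contains $(1,0)$ and is Runge in
$\C^*\times\C$; one is constructed in Lemma \ref{basin}. We will show that
$$
\Omega=\{(ze^{Rw},\,Rzw\,e^{Rw});\ (z,w)\in D\}
$$
has the required properties for all sufficiently large $R>0$.

\medskip

The plan of the proof is Wold's. One finds a compact set
$Y\subset\C^*\times\C$ whose polynomial hull contains the origin, and one
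moves $Y$ into a basin of attraction by an automorphism of
$\C^*\times\C$. The new ingredient is the set $Y$: we take a small ball
and sweep it along the linear flow of a Jordan block. This flow contracts
$\C^2$ to the origin in negative time, which puts the origin in the hull
of $Y$. On $\C^*\times\C$ the same flow is conjugate to a translation, so
$Y$ becomes a long thin tube, and rescaling one coordinate makes it small.

\medskip

Let us compare this with earlier work. In \cite{Wo}, $Y$ is a pair of
totally real disks due to Stolzenberg \cite{Sb}. It is shown to be
holomorphically convex in $\C^*\times\C$ by means of a structure theorem
for fibered hulls, Jensen measures and Rossi's local maximum principle. It
is then moved using approximation on totally real manifolds \cite{Fo},
Anders\'en-Lempert theory \cite{AL,FR} and the density property of
$\C^*\times\C$ \cite{Va}. The survey \cite{FK} and the recent extension to
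other Stein manifolds \cite{HKR} follow the same method. None of these
results is used below.

We do borrow three ideas. As in Stolzenberg's example, a part of the
boundary of a family of holomorphic curves can be discarded because other
members of the family cover it. The annuli in Lemma \ref{hull} come from
the usual proof that the maximum modulus is logarithmically convex, and the
lemma is akin to the Sibony-Wong estimate \cite{SW}, which bounds an entire
function by its values on a cone of complex lines. Finally, Lemma
\ref{basin} is the classical linearization argument of Koenigs (see
\cite[Section 9]{RR}); we include it to make the proof complete.

\medskip

Throughout, $X=\C^*\times\C$ and $p=(1,0)$. The Euclidean norm is
$\|\cdot\|$, and $B_\rho$ is the open ball in $\C^2$ with center $p$ and
radius $\rho$.

\section{Construction of the set $Y$}

The linear maps
$$
\phi_t(z,w)=e^t(z,\,w+tz),\qquad t\in\C,
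$$
satisfy $\phi_{s+t}=\phi_s\circ\phi_t$ and preserve $X$. For $\rho,r>0$
define the compact set
$$
E(\rho,r)=\{\phi_t(p+x);\ \|x\|\leq\rho,\ |t|\leq r\}.
$$
If $q\in\overline B_4$ then
$\|\phi_{-3}(q)\|\leq 4e^{-3}\|q\|\leq 20e^{-3}<1$, so
$\phi_{-3}(q)\in B_2$. Writing $\phi_t(q)=\phi_{t+3}(\phi_{-3}(q))$, we get
\begin{equation}\tag{$*$}
E(4,3)\subset E(2,6).
\end{equation}
For $0<\e<1$ we put
$$
Y_\e=E(\e,12/\e).
$$
This set lies in $X$, because $\overline B_\e$ does.

\begin{lemma}\label{hull}
For every polynomial $P$ we have $|P(0)|\leq\max_{Y_\e}|P|$.
\end{lemma}

\begin{proof}
Let $M$ be the maximum of $|P|$ on $E(2,6)$, attained at $\phi_t(p+x)$
with $\|x\|\leq 2$ and $|t|\leq 6$. Since $0\in B_2\subset E(2,6)$, we have
$|P(0)|\leq M$. Consider the holomorphic curve
$$
\gamma(\lambda)=\phi_{t/\lambda}(p+\lambda x),\qquad\lambda\in\C^*,
$$
and set $h=P\circ\gamma$. Then $|h(1)|=M$. The curve $\gamma$ sends the
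circle $|\lambda|=2$ into $E(4,3)$, so $|h|\leq M$ on that circle by $(*)$.
It sends the circle $|\lambda|=\e/2$ into $Y_\e$.

Suppose that $\max_{Y_\e}|P|<M$. Then $|h|\leq M$ on the boundary of the
annulus $\e/2\leq|\lambda|\leq 2$, while $|h|=M$ at the interior point
$1$. By the maximum principle $h$ is constant. This is impossible, since
$|h|<M$ on the inner circle. Hence $\max_{Y_\e}|P|\geq M\geq|P(0)|$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first shrink the set $Y_\e$. For $R>0$ let
$$
\psi_R(z,w)=\Big(ze^{-w/z},\ \frac{w}{Rz}\Big).
$$
This is an automorphism of $X$ fixing $p$, with inverse
$(z,w)\mapsto(ze^{Rw},Rzw\,e^{Rw})$.

\begin{lemma}\label{aut}
For every $\delta>0$ there is an $\e\in(0,1)$ such that
$\psi_R(Y_\e)\subset B_\delta$ for all sufficiently large $R$.
\end{lemma}

\begin{proof}
The map $\phi_t$ multiplies $z$ by $e^t$ and adds $t$ to $w/z$. Therefore
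$$
\psi_R(\phi_t(q))=\psi_R(q)+(0,t/R),\qquad q\in X,\ t\in\C.
$$
By continuity, choose $\e\in(0,1)$ with
$\psi_1(\overline B_\e)\subset B_{\delta/2}$. Then
$\psi_R(\overline B_\e)\subset B_{\delta/2}$ for all $R\geq 1$, since
$\psi_R$ is obtained from $\psi_1$ by dividing the second coordinate by
$R$. If moreover $R\geq 24/(\e\delta)$, then $|t/R|\leq\delta/2$ for
$|t|\leq 12/\e$, and so $\psi_R(Y_\e)\subset B_\delta$.
\end{proof}

The second lemma is standard.

\begin{lemma}\label{basin}
There is a domain $D$ with $p\in D\subset X$ which is biholomorphic to
$\C^2$ and Runge in $X$.
\end{lemma}

\begin{proof}
Let $H(z,w)=(ze^v,v)$, where $v=(1-z-w)/2$. This is the composition of the
automorphisms $(z,w)\mapsto(z,v)$ and $(z,v)\mapsto(ze^v,v)$ of $X$. It
fixes $p$, and
$H'(p)=\frac12\left(\begin{smallmatrix}1&-1\\-1&-1\end{smallmatrix}\right)$.
Thus $G=H\circ H$ satisfies $G(p)=p$ and $G'(p)=\frac12 I$. By Taylor's
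formula there are $\eta\in(0,1)$ and $C>0$ such that, for $q\in B_\eta$,
$$
\|G(q)-p\|\leq\tfrac23\|q-p\|,\qquad
\|2(G(q)-p)-(q-p)\|\leq C\|q-p\|^2.
$$
The basin $D=\bigcup_{k\geq0}G^{-k}(B_\eta)$ is an increasing union of
domains in $X$, and $G(D)=D$.

The maps $F_n=2^n(G^n-p)$ are holomorphic on $X$, and on $B_\eta$ we have
$$
\|F_{n+1}-F_n\|\leq 2^nC\|G^n-p\|^2\leq C(8/9)^n.
$$
Since $F_{n+k}=2^kF_n\circ G^k$, the sequence $F_n$ converges locally
uniformly on $D$ to a holomorphic map $F$ with $F=2^kF\circ G^k$ for all
$k\geq0$. Also $F(p)=0$ and $F'(p)=I$, so $F$ maps a neighborhood $U$ of
$p$ biholomorphically onto a neighborhood of $0$. Any two points of $D$
are sent into $U$ by a common iterate $G^k$, so $F$ is injective. The
image $F(D)=2F(D)$ contains a neighborhood of $0$, so it is all of $\C^2$.
Hence $F:D\to\C^2$ is biholomorphic.

Finally, if $f\in\mathcal O(D)$ then $g=f\circ F^{-1}$ is entire, and the
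functions $g\circ F_n\in\mathcal O(X)$ converge to $f$ locally uniformly
on $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $D$ as in Lemma \ref{basin} and a ball $B_\delta\subset D$. By Lemma
\ref{aut} there is an $\e\in(0,1)$ such that, for all large $R$, the domain
$\Omega=\psi_R^{-1}(D)$ contains $Y_\e$. Since $\psi_R$ is an automorphism
of $X$, the domain $\Omega\subset X$ is biholomorphic to $\C^2$ and Runge
in $X$.

If $\Omega$ were Runge in $\C^2$, we could approximate
$1/z\in\mathcal O(\Omega)$ by a polynomial $Q$ so well that $|1-zQ|<1$ on
$Y_\e$. But the polynomial $1-zQ$ equals $1$ at the origin, contradicting
Lemma \ref{hull}.
\end{proof}

\end{document}
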